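\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alb}{Alb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Subvarieties of moduli spaces and correspondences of $K3$ surfaces}
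\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective $K3$ surface. By Beauville and Voisin~\cite{bv} all points on rational curves of $X$ have the same class $c_X\in CH_0(X)$, and every product of two divisors is a multiple of $c_X$. We will work in the group
\[
A(X):=CH_0(X)/\ZZ c_X,
\]
which is isomorphic to the group of $0$-cycles of degree $0$. We write $[x]\in A(X)$ for the class of a point and $z(F)\in A(X)$ for the class of $c_2(F)$, where $F$ is a sheaf.

\begin{dfn}[O'Grady~\cite{og}]
For $g\ge 0$ let $S_g(X)\subset A(X)$ be the set of sums $[x_1]+\ldots+[x_g]$.
\end{dfn}

These sets form an increasing exhaustive filtration with $S_0(X)=\{0\}$. Fix an ample divisor and a Mukai vector $v$ for which stable sheaves exist. Let $\gM_v$ be the closure of the stable locus $\gM_v^{\rm st}$ in the moduli space of semistable sheaves. It is projective of pure dimension $2d(v)=v^2+2$. O'Grady conjectured, and proved in many cases, that
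\begin{equation}\label{ogconj}
z(\gM_v)=S_{d(v)}(X).
\end{equation}
The conjecture was settled by work of Voisin~\cite{voi15} and Shen--Yin--Zhao~\cite{syz}. O'Grady also asked which correspondences respect the filtration. Graphs of rational maps do~\cite{og}, and so do derived equivalences~\cite{syz}. We will study arbitrary correspondences, and for this we need a version of~\eqref{ogconj} for arbitrary subvarieties of $\gM_v$.

\begin{thm}\label{thm:sub}
Let $d=d(v)$ and $0\le j\le d$. Let $Z$ denote an irreducible closed subset of $\gM_v$ which meets $\gM_v^{\rm st}$.
\begin{enumerate}
\item If $\dim Z=d+j$ then $z(Z)\supset S_j(X)$.
\item If $\dim Z=d-j$ then $z(Z)\cap S_j(X)\ne\emptyset$.
\item There exists $Z$ of dimension $d+j$ with $z(Z)=S_j(X)$.
\end{enumerate}
\end{thm}

Thus $S_j(X)$ is exactly the set of classes which no such subvariety of dimension $d+j$ can avoid. For $j=d$ Items~(1) and~(2) give the two inclusions in~\eqref{ogconj}. For $j=1$ we find that a subvariety of more than half the dimension generates $A(X)$. This has the following consequence: the bounds which Mumford~\cite{mum} deduced from the holomorphic $2$-form survive under any non-zero action of a correspondence on $A(X)$, with no hypothesis on its action on forms.

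\begin{thm}\label{thm:mum}
Let $Y$ be a smooth projective variety and $\Gamma\in CH^p(X\times Y)$. Suppose that $\Gamma_*$ is non-zero on $0$-cycles of degree $0$. Let $d=d(v)$ and consider the map
\[
\gamma\colon \gM_v^{\rm st}\lra CH^p(Y),\qquad [F]\mapsto\Gamma_*c_2(F).
\]
Every subvariety contained in a fiber of $\gamma$ has dimension at most $d$. Those of dimension at least $i$ are contained in a countable union of closed subsets of codimension at least $i$. In particular the fiber through a very general point is countable.
\end{thm}

Now let $Y$ be any smooth projective surface and $\Gamma\in CH^2(Y\times X)$. We measure the distortion of the filtration by the integers
\[
\nu_g(\Gamma):=\min\{m\mid \Gamma_*(y_1+\ldots+y_g)\in S_m(X)\ \text{for all } y_1,\ldots,y_g\in Y\}.
\]
Let $T(X)\subset H^2(X;\QQ)$ be the transcendental part and let $\sigma_X$ be a symplectic form on $X$. We call $\Gamma^*\colon T(X)\to H^2(Y;\QQ)$ a \emph{similarity} if it multiplies the intersection form by a positive rational number.

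\begin{thm}\label{thm:corr}
Let $Y$ be a smooth projective surface and $\Gamma\in CH^2(Y\times X)$. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\Gamma_*$ vanishes on the Albanese kernel of $Y$, and $\nu_g(\Gamma)$ is bounded.
\item[(II)] $\nu_g(\Gamma)\ge g$ for all $g$ and $\nu_g(\Gamma)<2g$ for some $g$. Moreover $\Gamma^*$ is a similarity, and $\Gamma_*$ maps the $0$-cycles of degree $0$ onto $A(X)$.
\item[(III)] $\nu_g(\Gamma)\ge 2g$ for all $g$.
\end{enumerate}
\end{thm}

Suppose that $\Gamma^*\sigma_X=0$. Bloch's conjecture predicts that~(I) holds. By the theorem this is equivalent to the inequality $\nu_g(\Gamma)<2g$ for a single value of $g$. In particular the conjecture is true for all the correspondences in O'Grady's question:

\begin{crl}\label{crl:resp}
Let $Y$ be a $K3$ surface and $\Gamma\in CH^2(Y\times X)$. Suppose that $\Gamma_*c_Y\in\ZZ c_X$ and that $\Gamma_*S_g(Y)\subset S_g(X)$ for one $g\ge1$.
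\begin{enumerate}
\item If $\Gamma^*\sigma_X=0$ then $\Gamma_*A(Y)=0$.
\item If $\Gamma^*\sigma_X\ne0$ then $\Gamma_*S_k(Y)=S_k(X)$ for every $k$, and $\Gamma^*$ is a similarity of $T(X)$ onto $T(Y)$.
\end{enumerate}
\end{crl}

Let us compare with earlier work. For symmetric products, and for $Z$ on which $z$ is constant, Item~(2) of Theorem~\ref{thm:sub} is due to Voisin~\cite{voi15}; see Li--Zhang~\cite{lz} for the corresponding filtrations on smooth moduli spaces. Subvarieties as in Item~(3) were constructed in~\cite{syz} when $\gM_v$ is smooth. Our proof uses two devices of~\cite{voi15}: one passes from a sheaf of rank $r$ to the degeneracy scheme of $r-1$ sections, and then one forces points to lie on curves of class $c_X$. Both operations can be carried out without lowering the quantity
\[
(\text{dimension of the subvariety})-\tfrac12(\text{dimension of the ambient space}),
\]
whether or not $z$ is constant on the subvariety. Dimension counts as a way to annihilate $0$-cycles go back to Roitman~\cite{roi72}, and Voisin~\cite{voi12} used them for symplectic involutions. For other recent cases of Bloch's conjecture see~\cite{cl} on automorphisms of $K3$ surfaces and~\cite{oai} on surfaces with $p_g=0$; we use neither.

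We do not prove Bloch's conjecture for all correspondences: we cannot exclude~(III) when $\Gamma^*\sigma_X=0$. Nor do we decide which similarities occur in Corollary~\ref{crl:resp}, or the generalized Franchetta question of~\cite{og}.

\vskip 2mm
\noindent
{\bf Notation and conventions.}
We work over $\CC$. Sheaves are coherent and $K3$ surfaces are projective. A Mukai vector is written $v=(r,\ell,s)$, so that $v^2=\ell^2-2rs$. Given $a=(a_1,\ldots,a_m)\in(\QQ^*)^m$ we let
\[
s_a\colon X^m\lra A(X),\qquad (x_1,\ldots,x_m)\mapsto a_1[x_1]+\ldots+a_m[x_m].
\]
This makes sense by Claim~\ref{clm:vect} below. The \emph{excess} of an irreducible closed subset $W$ of the $m$-th power of a surface is $\dim W-m$.

\section{Preliminaries}

\subsection{The group $A(X)$}
We will use the following known results.
\begin{enumerate}
\item[(a)] $A(X)$ is non-zero~\cite{mum} and torsion-free~\cite{roi80}.
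\item[(b)] $X$ contains an ample divisor whose components are rational curves, and each point of $X$ lies on a curve of geometric genus at most $1$, see~\cite{mm} and~\cite[Ch.~13]{huy}. In particular every curve on $X$ contains a point $x$ with $[x]=0$.
\item[(c)] $X$ contains infinitely many rational curves~\cite{cgl}. Hence every non-empty open subset of $X$ meets one.
\end{enumerate}
Since products of divisors vanish in $A(X)$, the class $z(F)$ is additive in exact sequences and is unchanged if $F$ is tensored by a line-bundle.

\begin{clm}\label{clm:vect}
$A(X)$ is a $\QQ$-vector space, and $aS_g(X)=S_g(X)$ for all $a\in\QQ^*$.
\end{clm}

\begin{proof}
This is well known, cf.~\cite{og,voi15}. Suppose that $[x]\neq0$. By~(b) the point $x$ is in the image of a non-constant map $f\colon E\to X$ with $E$ elliptic, and we may choose the origin of $E$ so that $[f(0)]=0$. Then $e\mapsto[f(e)]$ is a homomorphism. Its image is a divisible subgroup of $A(X)$ which contains $[x]$ and is contained in $S_1(X)$. Now apply~(a).
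\end{proof}

It follows that
\begin{equation}\label{cancel}
S_{g}(X)+a[x]\supset S_{g-1}(X)\qquad (g\ge1,\ a\in\QQ,\ x\in X).
\end{equation}

\subsection{Families of relations}
Let $T$ be smooth, let $Y$ be smooth and projective and let $\Xi$ be a cycle on $T\times Y$. Then $\{t\mid \Xi_t=0 \text{ in } CH(Y)\}$ is a countable union of closed subsets of $T$, see~\cite[Ch.~10]{voibook}. We need the same statement on moduli spaces.

\begin{clm}\label{clm:closed}
Let $P$ be a product of spaces $\gM_{v_i}$ and of smooth projective varieties $T_k$, and let $\Xi_k\in CH^2(T_k\times X)$. For $a_i,b_k\in\QQ$ the locus in $P$ where
\[
\sum a_i z(F_i)+\sum b_k\,\Xi_{k*}(t_k)=0\quad\text{in } A(X)
\]
is a countable union of closed subsets. The same holds for the locus in $\gM_v\times\gM_v$ where $\Gamma_*c_2(F)=\Gamma_*c_2(F')$, with $\Gamma$ as in Theorem~\ref{thm:mum}.
\end{clm}

\begin{proof}
We may write $P$ as a good quotient $Q/\!\!/G$, where $G$ is connected and $Q$ carries flat families of sheaves~\cite[Ch.~4]{hl}. Clear denominators, subtract the appropriate multiple of $c_X$ and desingularize $Q$. The result quoted above shows that the inverse image of our locus is a countable union of irreducible closed sets $Q_n$. It is $G$-invariant. The irreducible set $\overline{GQ_n}$ has a dense open subset covered by the $Q_l$, and hence it lies in one of them. Thus we may take the $Q_n$ to be $G$-invariant, and then their images in $P$ are closed.
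\end{proof}

An irreducible complex variety is not a countable union of proper closed subsets. Hence the claim has two consequences, which we will use freely. A relation which holds on a dense open subset of an irreducible closed set holds on all of it. If the locus of a relation in $P_1\times P_2$ maps onto an irreducible variety $P_1$, then it contains an irreducible closed subset which maps onto $P_1$; after cutting by hyperplanes we may assume that this map is generically finite.

\subsection{Transcendental classes}

\begin{clm}\label{clm:forms}
Let $V$ be smooth, projective and connected, and let $\Xi\in CH^2(V\times X)$. If the class of $\Xi_*(t)$ in $A(X)$ is independent of $t\in V$, then $\Xi^*$ vanishes on $T(X)$.
\end{clm}

\begin{proof}
We have $\Xi^*\sigma_X=0$ by Mumford's theorem, see~\cite[Ch.~10]{voibook}. The kernel of $\Xi^*$ in $H^2(X;\QQ)$ is therefore a Hodge substructure whose complexification contains $\sigma_X$. Hence it contains $T(X)$.
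\end{proof}

\section{Powers of a surface}

It will be convenient to treat Items~(1) and~(2) of Theorem~\ref{thm:sub} together.

\begin{dfn}
Let $j\in\ZZ$. A subset $B\subset A(X)$ is \emph{$j$-large} if either $j\ge0$ and $B\supset S_j(X)$, or $j\le0$ and $B\cap S_{-j}(X)\neq\emptyset$.
\end{dfn}

For $j=0$ both conditions say that $0\in B$. A $j$-large set is $j'$-large for all $j'\le j$.

\begin{prp}\label{prp:power}
Let $W\subset X^m$ be an irreducible closed subset of excess $j$, and let $a\in(\QQ^*)^m$. Then $s_a(W)$ is $j$-large.
\end{prp}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Let $p\colon W\to X^{m-1}$ and $q\colon W\to X$ be the projections to the first $m-1$ factors and to the last one. Let $W':=p(W)$, let $s':=s_{(a_1,\ldots,a_{m-1})}$, and let $e$ be the dimension of the generic fiber of $W\to W'$. The excess of $W'$ is $j+1-e$.

\smallskip
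\noindent\emph{Case $e=2$.} Here $W=W'\times X$ and $s_a(W)=s'(W')+S_1(X)$ by Claim~\ref{clm:vect}. The set $s'(W')$ is $(j-1)$-large. If $j\ge1$ we get $s_a(W)\supset S_j(X)$. If $j\le0$ then $s'(W')$ contains a sum of $1-j$ points, and we cancel one of them using $-S_1(X)=S_1(X)$.

\smallskip
\noindent\emph{Case $e=1$.} Every fiber of $W\to W'$ contains a curve of $X$, and hence a point $x$ with $[x]=0$. Thus $s_a(W)\supset s'(W')$, which is $j$-large.

\smallskip
\noindent\emph{Case $e=0$.} The set $s'(W')$ is $(j+1)$-large. If $j<0$, choose a point of $W'$ at which $s'$ lies in $S_{-j-1}(X)$. At any point of $W$ above it $s_a$ lies in $S_{-j}(X)$. So assume that $j\ge0$.

If $q(W)$ is a point we conclude by~\eqref{cancel}. If $q(W)$ is a curve, choose $x\in q(W)$ with $[x]=0$. The fiber $q^{-1}(x)\subset X^{m-1}$ has a component of excess at least $j$, to which induction applies.

Suppose that $q(W)=X$. For every $x$ the fiber $q^{-1}(x)\subset X^{m-1}$ has a component of excess at least $j-1$. If $j\geq 1$ it follows that $s_a(W)\supset S_{j-1}(X)+a_m[x]$ for every $x$, as required. Finally let $j=0$. Choose a dense open $U\subset W$ on which $p$ is quasi-finite. By~(c) there is a rational curve $R$ meeting $q(U)$. Let $V$ be a component of $q^{-1}(R)$ which meets $U$. Then $\dim p(V)=\dim V=m-1$, so $p(V)$ has excess $0$. Since $[x]=0$ for $x\in R$, we get $0\in s'(p(V))=s_a(V)$.
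\end{proof}

On an arbitrary surface we have no rational curves at our disposal. Ample curves are a sufficient substitute if we only care about the Albanese kernel. For the rest of this section $Y$ is a smooth projective surface, $\Gamma\in CH^2(Y\times X)$, and $\phi(y)\in A(X)$ is the class of $\Gamma_*y$.

\begin{prp}\label{prp:anysurf}
Let $W\subset Y^m$ be an irreducible closed subset of positive excess, and let $a\in(\QQ^*)^m$. If $\sum a_i\phi(y_i)$ is constant on $W$, then $\Gamma_*$ vanishes on the Albanese kernel of $Y$.
\end{prp}

\begin{proof}
For a curve $C\subset Y$, possibly reducible, let $J_C\subset A(X)$ be the $\QQ$-span of $\phi(C)$. If $C$ contains the coordinates of one point of $W$ then
\begin{equation}\label{modcurve}
\sum a_i\phi(y_i)\in J_C\quad\text{for all } (y_1,\ldots,y_m)\in W.
\end{equation}
We will show by induction on $m$ that~\eqref{modcurve}, for a $W$ of positive excess, implies $\phi(Y)\subset J_C$ after enlarging $C$. This is clear if $m=1$. Let $p,q,W',e$ be as in the previous proof.

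If $e=2$ then $W=W'\times Y$, and it suffices that $C$ contain the coordinates of one point of $W'$. If $e=1$ we add an ample curve to $C$. It meets every fiber of $W\to W'$, so $W'$ satisfies~\eqref{modcurve} and has positive excess. If $e=0$ and $q(W)\ne Y$ we reach the same conclusion by arranging that $q(W)\subset C$. If $e=0$ and $q(W)=Y$, let $U\subset W$ be a dense open subset on which $p$ is quasi-finite. Add to $C$ a curve $R$ meeting $q(U)$, and let $V$ be a component of $q^{-1}(R)$ meeting $U$. Then $p(V)$ has the same excess as $W$ and satisfies~\eqref{modcurve}. This completes the induction.

Let $\iota\colon\wt C\to Y$ be the normalization of $C$. Every $y\in Y$ satisfies a relation $\phi(y)=\sum_{k=1}^n b_k\phi(\iota(c_k))$ with $c_k\in \wt C$, and there are countably many choices of $n$ and $b\in\QQ^n$. By Claim~\ref{clm:closed} there exist such a choice, a smooth projective surface $\wt Y$, a generically finite $\pi\colon\wt Y\to Y$ and morphisms $c_k\colon\wt Y\to\wt C$ with $\phi\circ\pi=\sum b_k\,\phi\circ\iota\circ c_k$. For $\zeta\in CH_0(Y)$ we get
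\[
(\deg\pi)\,\Gamma_*\zeta=\Gamma_*\pi_*\pi^*\zeta=\sum b_k\,\Gamma_*\iota_*c_{k*}\pi^*\zeta\quad\text{in } A(X).
\]
Correspondences preserve Albanese kernels, and the Albanese kernel of a curve is trivial. Hence the right-hand side vanishes if $\zeta$ is in the Albanese kernel of $Y$. Such a $\Gamma_*\zeta$ has degree $0$, so it vanishes in $CH_0(X)$.
\end{proof}

\begin{crl}\label{crl:finite}
Suppose that $\Gamma_*$ is non-zero on the Albanese kernel of $Y$. Let $V$ be an irreducible projective variety and let $p=(p_1,\ldots,p_g)\colon V\to Y^g$ be surjective and generically finite. Let $q\colon V\to Q$ be a morphism such that $\sum\phi\circ p_i$ is constant on its fibers. Then $\dim q(V)=2g$.
\end{crl}

\begin{proof}
Let $V^0\subset V$ be a dense open subset on which $p$ is quasi-finite. If $\dim q(V)<2g$ then $V^0\times_QV^0$ has a component of dimension greater than $2g$. It maps quasi-finitely to $Y^{2g}$. The closure of its image has positive excess, and $\sum\phi(y_i)-\sum\phi(y'_i)$ vanishes on it. This contradicts Proposition~\ref{prp:anysurf}.
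\end{proof}

\section{Moduli spaces}

\subsection{Degeneracy schemes}
The following construction is the one used in~\cite{voi15}.

\begin{lmm}\label{lmm:degen}
Let $F$ be a simple torsion-free sheaf with Mukai vector $v=(r,\ell,s)$. Suppose that $F$ is globally generated and that $H^1(F)=H^2(F)=0$. Let $N:=\deg c_2(F)$ and $L:=\det F$.
\begin{enumerate}
\item The Grassmannian $\Gr(r-1,H^0(F))$ has dimension $N-d(v)$.
\item For generic $U\in\Gr(r-1,H^0(F))$ evaluation gives an exact sequence
\begin{equation}\label{serre}
0\lra U\otimes\cO_X\lra F\lra\cI_\xi\otimes L\lra0,\qquad \xi\in X^{[N]}.
\end{equation}
In particular $z(F)$ is the class of the cycle of $\xi$.
\item Let $F'$ satisfy the same hypotheses, with $\det F'\cong L$. If $(F,U)$ and $(F',U')$ give the same $\xi$ then $F\cong F'$. If moreover $F=F'$ then $U=U'$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1): We have $h^0(F)=r+s$, $N=r-s+\ell^2/2$ and $d(v)=1-rs+\ell^2/2$. Thus $N-d(v)=(r-1)(s+1)$.

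(2): Outside a finite set $F$ is locally-free and $r-1$ generic sections are independent. Hence evaluation is injective and the torsion subsheaf $\tau$ of its cokernel has finite length. Since $\Ext^1(\tau,\cO_X)=0$, the sheaf $\tau$ lifts to a subsheaf of $F$. Therefore $\tau=0$.

(3): By Serre duality $\Hom(F,\cO_X)=\Ext^1(F,\cO_X)=0$. So the class of~\eqref{serre}, viewed as a map $U^\vee\to\Ext^1(\cI_\xi\otimes L,\cO_X)$, is an isomorphism. The same holds for $(F',U')$. The two extensions therefore differ by an isomorphism $U\cong U'$, and there is an isomorphism $F\cong F'$ carrying $U$ to $U'$. If $F=F'$ it is a scalar.
\end{proof}

\begin{prp}\label{prp:product}
Let $\gM=\gM_{v_1}\times\ldots\times\gM_{v_n}$ and $d=\sum d(v_i)$. Let $a\in(\QQ^*)^n$, and define $z_a\colon\gM\to A(X)$ by $z_a(F_1,\ldots,F_n)=\sum a_iz(F_i)$. Let $Z\subset\gM$ be an irreducible closed subset which meets $\prod\gM_{v_i}^{\rm st}$. Then $z_a(Z)$ is $(\dim Z-d)$-large.
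\end{prp}

\begin{proof}
Universal sheaves exist \'etale-locally on the stable locus. Hence there are an irreducible variety $T$ and flat families $\cF_1,\ldots,\cF_n$ of stable sheaves which induce a dominant quasi-finite map $T\to Z$. From now on we only use that these sheaves are simple, and that each $n$-tuple of isomorphism classes occurs for finitely many $t\in T$.

Twisting by a large multiple of an ample divisor, we may assume that all the sheaves are globally generated and have no higher cohomology. If the members $F$ of $\cF_i$ have rank $0$, we replace them by the torsion-free sheaves
\[
K_F:=\ker(H^0(F)\otimes\cO_X\to F).
\]
Up to a shift $K_F$ is the image of $F$ under the spherical twist by $\cO_X$, which is an autoequivalence~\cite{st}. Thus $K_F$ is simple, it determines $F$, and $v(K_F)^2=v(F)^2$. Since $z(K_F)=-z(F)$, we also change the sign of $a_i$. After twisting once more, all our sheaves satisfy the hypotheses of Lemma~\ref{lmm:degen}.

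Let $N_i$ be the degree of $c_2$ of the members of $\cF_i$, and let $N:=\sum N_i$. Form the fiber product over $T$ of the $n$ Grassmann bundles of Lemma~\ref{lmm:degen}. Let $G$ be the open subset where all the evaluation maps are injective with torsion-free cokernel. By the lemma $G$ is irreducible of dimension $\dim Z+N-d$, and the cokernels define a quasi-finite morphism
\[
(\xi_1,\ldots,\xi_n)\colon G\lra X^{[N_1]}\times\ldots\times X^{[N_n]}.
\]
We shrink $G$ so that the multiplicities of the cycle of each $\xi_i$ are constant, and we pass to an irreducible finite cover on which the support of each $\xi_i$ is ordered. Let $m$ be the sum of the cardinalities of these supports. We obtain a morphism $G\to X^m$ and $b\in(\QQ^*)^m$ such that $z_a=s_b$ on $G$.

Subschemes of length $k$ supported at a given point form a family of dimension $k-1$, see~\cite{bri}. Hence the fibers of $G\to X^m$ have dimension at most $N-m$. The closure $W$ of its image satisfies
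\[
\dim W-m\ \ge\ (\dim Z+N-d)-(N-m)-m\ =\ \dim Z-d.
\]
Let $V$ be the closure of the image of $G$ in $Z\times X^m$. It maps onto both $Z$ and $W$, and $z_a=s_b$ on $V$ by Claim~\ref{clm:closed}. Thus $z_a(Z)=s_b(W)$, and we conclude by Proposition~\ref{prp:power}.
\end{proof}

\subsection{Proofs of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Items~(1) and~(2) are the case $n=1$ of Proposition~\ref{prp:product}. We prove Item~(3). Let $Z_0$ be an irreducible component of $\gM_v$. By Item~(1) we have $z(Z_0)\supset S_d(X)$. Hence there is an irreducible closed $V\subset X^d\times Z_0$, surjective and generically finite over $X^d$, on which $\sum[x_i]=z(F)$. Corollary~\ref{crl:finite}, applied to the diagonal of $X$, shows that $V\to Z_0$ is also surjective and generically finite.

Choose a dense open $O\subset X^d$ such that, on the inverse image of $O$ in $V$, both projections are quasi-finite and the sheaves are stable. By~(c) there are rational curves $R_1,\ldots,R_{d-j}$ such that
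\[
P:=X^j\times R_1\times\ldots\times R_{d-j}
\]
meets $O$. Take a component of the inverse image of $P$ in $V$ which maps onto $P$. Its image $Z\subset Z_0$ has dimension $d+j$, it meets $\gM_v^{\rm st}$, and $z(Z)=S_j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mum}]
Identify $A(X)$ with the group of $0$-cycles of degree $0$, and let $K\subset A(X)$ be the kernel of $\Gamma_*$. It is a proper subgroup. The set $S_1(X)$ contains $0$ and generates $A(X)$, so no coset of $K$ is $1$-large.

If $\gamma$ is constant on an irreducible subvariety, then by Claim~\ref{clm:closed} the map $z$ sends its closure to a coset of $K$. Hence its dimension is at most $d$. Similarly the locus $\{\gamma(F)=\gamma(F')\}$ is a countable union of irreducible closed sets $R_k\subset\gM_v^{\rm st}\times\gM_v^{\rm st}$, and $z(F)-z(F')\in K$ on their closures. Proposition~\ref{prp:product} with $a=(1,-1)$ gives $\dim R_k\le2d$.

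Suppose that $F$ lies on an $i$-dimensional irreducible subvariety of a fiber of $\gamma$. Then for some $k$ the fiber of $R_k\to\gM_v^{\rm st}$ over $F$ has dimension at least $i$. For a given $k$ such points $F$ form a constructible set of dimension at most $2d-i$. Taking $i=1$ we see that over a very general $F$ the fibers of all the $R_k$ are finite.
\end{proof}

\section{Correspondences}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
As before let $\phi(y)\in A(X)$ be the class of $\Gamma_*y$. Consider the loci in $Y^g\times X^m$ defined by
\begin{equation}\label{incid}
\phi(y_1)+\ldots+\phi(y_g)=[x_1]+\ldots+[x_m].
\end{equation}
As $m$ varies their images cover $Y^g$. By Claim~\ref{clm:closed} one of them maps onto $Y^g$, so $\nu_g(\Gamma)$ is finite. The three cases of the theorem exclude each other.

Suppose that $\Gamma_*$ vanishes on the Albanese kernel. Fix $y_0\in Y$, and choose $k$ such that the sum map $Y^k\to\Alb(Y)$ is onto. Modulo the Albanese kernel every cycle of degree $g$ has the form $y_1+\ldots+y_k+(g-k)y_0$. By Claim~\ref{clm:vect} we get $\nu_g(\Gamma)\le(k+1)\nu_1(\Gamma)$. Thus~(I) holds.

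From now on suppose that $\Gamma_*$ is non-zero on the Albanese kernel. Fix $g\geq1$ and let $m:=\nu_g(\Gamma)$. There are a smooth connected projective $V$ and morphisms
\[
p\colon V\lra Y^g,\qquad q\colon V\lra X^m
\]
such that $p$ is surjective and generically finite and~\eqref{incid} holds on $V$. Let $W:=q(V)$. By Corollary~\ref{crl:finite}
\begin{equation}\label{dimw}
\dim W=2g.
\end{equation}
In particular $m\ge g$. If~(III) fails we may choose $g$ with $m<2g$, and it remains to prove the last two assertions of~(II).

The excess of $W$ is $2g-m\ge1$. By Proposition~\ref{prp:power} the left-hand side of~\eqref{incid} takes every value in $S_1(X)$, including $0$. Taking differences, we see that $\Gamma_*$ maps the cycles of degree $0$ onto $A(X)$.

For a class $\beta$ on a surface let $\beta^{(k)}$ be the sum of its $k$ pull-backs to the $k$-th power of that surface. Claim~\ref{clm:forms} and~\eqref{incid} give
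\begin{equation}\label{pullback}
p^*(\Gamma^*\alpha)^{(g)}=q^*\alpha^{(m)},\qquad\alpha\in T(X)\otimes\CC.
\end{equation}
Suppose that $\alpha^2=0$. Then $(\alpha^{(m)})^{m+1}=0$. Since $2g\ge m+1$, integrating the $2g$-th power of~\eqref{pullback} gives
\[
(\deg p)\,\frac{(2g)!}{2^g}\left(\int_Y(\Gamma^*\alpha)^2\right)^g=0.
\]
So the quadratic form $\int_Y(\Gamma^*\alpha)^2$ vanishes on the cone $\{\alpha^2=0\}$. The intersection form on $T(X)$ is non-degenerate of rank at least $2$, so it is a reduced equation of that cone. Hence there is $\mu\in\QQ$ such that
\[
\int_Y(\Gamma^*\alpha)^2=\mu\int_X\alpha^2,\qquad \alpha\in T(X)\otimes\CC.
\]
Since $\dim W>m$, the symplectic form $\sigma_X^{(m)}$ does not vanish on the smooth locus of $W$. By~\eqref{pullback} the holomorphic form $\Gamma^*\sigma_X$ is non-zero. Pairing it with its conjugate we get $\mu>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:resp}]
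By hypothesis $\nu_g(\Gamma)\le g<2g$, so either~(I) or~(II) holds. If $\Gamma^*\sigma_X=0$ we are in Case~(I), and this proves Item~(1).

Suppose that $\Gamma^*\sigma_X\neq0$. By Claim~\ref{clm:forms} we are in Case~(II). Thus $\nu_g(\Gamma)=g$ and $\Gamma^*$ is a similarity. Its image is $T(Y)$, because $T(X)$ and $T(Y)$ are irreducible Hodge structures.

Let $V,p,q$ be as in the previous proof, with $m=g$. By~\eqref{dimw} there is a dense open $O\subset Y^g$ such that $q$ is quasi-finite on $p^{-1}(O)$. Let $y\in Y$ be generic. By~(c) there are rational curves $R_2,\ldots,R_g\subset Y$ such that $P:=\{y\}\times R_2\times\ldots\times R_g$ meets $O$. Take a component of $p^{-1}(P)$ which maps onto $P$. Its image in $X^g$ has dimension at least $g-1$. On this image $\sum[x_i]$ is identically equal to $\phi(y)$, because $\Gamma_*c_Y\in\ZZ c_X$. Proposition~\ref{prp:power} gives $\phi(y)\in S_1(X)$, and by Claim~\ref{clm:closed} this holds for all $y$.

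It follows that $\nu_k(\Gamma)\le k$, and hence $\nu_k(\Gamma)=k$, for every $k$. Now~\eqref{dimw} with $g=m=k$ says that $W=X^k$. Therefore $\Gamma_*S_k(Y)=S_k(X)$.
\end{proof}

\section{Loose ends}

\noindent
{\bf A Lefschetz theorem for arbitrary subvarieties.}
Suppose that $v$ is primitive and the polarization is $v$-generic, so that $\gM_v=\gM_v^{\rm st}$ is a projective hyperk\"ahler manifold. Shen, Yin and Zhao~\cite{syz} define $S_jCH_0(\gM_v)$ as the span of the points $[F]$ with $z(F)\in S_j(X)$. Marian and Zhao~\cite{mz} proved that $[F]$ and $[F']$ are rationally equivalent on $\gM_v$ if and only if $z(F)=z(F')$. Items~(1) and~(3) of Theorem~\ref{thm:sub} therefore describe this filtration with no reference to $X$:
\[
S_jCH_0(\gM_v)=\bigcap_{\dim Z=d(v)+j}\operatorname{Im}\bigl(CH_0(Z)\to CH_0(\gM_v)\bigr),\qquad 0\le j\le d(v).
\]
Here $Z$ runs over all irreducible closed subsets of the given dimension. No smoothness or positivity is required of them.

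\vskip 2mm
\noindent
{\bf The inequality $\nu_g<2g$ in an example.}
The count behind Voisin's theorem~\cite{voi12} shows that a margin of one suffices in practice. Let $\iota$ be a symplectic involution of $X$, and let $L$ be the pull-back of a very ample line-bundle on $X/\iota$. Write $L^2=2h-2$. By the holomorphic Lefschetz formula the invariant curves pulled back from $X/\iota$ form a linear system in $|L|$ of dimension $g=(h+1)/2$. Hence $g$ generic orbits of $\iota$ lie on a smooth curve of genus $h=2g-1$. Cycles on such a curve belong to $S_h(X)$ by~\cite{og}. Thus $\nu_g(1+\iota)\le2g-1$. By Theorem~\ref{thm:corr} the map $1+\iota_*$ is onto $A(X)$, that is $\iota_*=1$.

\vskip 2mm
\noindent
{\bf Injectivity.}
Corollary~\ref{crl:resp} proves surjectivity, while Bloch's conjecture predicts more.

\begin{qst}
Is $\Gamma_*\colon A(Y)\to A(X)$ injective in Item~(2) of Corollary~\ref{crl:resp}?
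\end{qst}

We do not know the answer even for the graph of a dominant rational map. By Theorem~\ref{thm:mum} the map $[F]\mapsto\Gamma_*c_2(F)$ does have countable very general fibers on every moduli space of stable sheaves on $Y$.

\end{document}
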